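\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{A Seifert Surface Obstruction to Cosmetic Crossing Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an obstruction to cosmetic crossing changes that places no condition on the branched double cover. It applies to every knot whose Alexander polynomial has degree twice its genus. For such a knot we show that a non-nugatory full twist in a band of a minimal genus Seifert surface always changes the surface. Hence these knots satisfy the cosmetic crossing conjecture whenever their minimal genus Seifert surfaces are determined by their exteriors, and in particular when there is only one. As an application, we prove the conjecture for every knot whose top knot Floer homology group has odd prime rank.
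\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be an oriented knot, and let $D$ be a disk that $K$ crosses twice, once in each direction. Surgery on $\partial D$ with coefficient $\pm1/n$ puts $n$ full twists in the two strands. We call this a \emph{crossing change of order $n$}, so that an ordinary crossing change has order one. The change is \emph{cosmetic} if it gives back the oriented knot type of $K$, and \emph{nugatory} if $\partial D$ bounds a disk missing $K$. The following conjecture is due to X.-S.~Lin \cite[Problem 1.58]{kirby}.

\begin{conj}[Cosmetic Crossing Conjecture]\label{conj}
An ordinary crossing change that is not nugatory is not cosmetic.
\end{conj}

The conjecture has been proved for:
\begin{itemize}
\item The unknot, by Scharlemann and Thompson \cite{st89}.
\item Two-bridge knots, by Torisu \cite{tor}.
\item Fibered knots, by Kalfagianni \cite{kal}.
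\item Genus one knots with $\Delta_K\neq1$, by Ito \cite{ito}, building on \cite{bfkp}.
\item Knots whose branched double cover $\Sigma(K)$ is an $L$-space, by Lee \cite{lee}.
\end{itemize}
The last result completes a line of work begun by Lidman and Moore \cite{lm}. It supersedes Boninger's theorem \cite{bon} that, when $\Sigma(K)$ is an $L$-space, a non-nugatory cosmetic change forces $\Delta_K$ to have a factor $f(t)f(t^{-1})$ with $f(-1)\ne\pm1$.

In this paper we drop the $L$-space hypothesis and ask instead that $\deg\Delta_K=2g(K)$, where the degree of a Laurent polynomial is its span. Such knots are called rationally homologically fibered \cite{gs}. They include all fibered knots, all alternating knots, and all knots with thin knot Floer homology. Call two oriented surfaces in $S^3$ \emph{equivalent} if an orientation-preserving homeomorphism of $S^3$ carries one to the other, respecting their orientations.

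\begin{thm}\label{thm:main}
Let $K$ be a knot with $\deg\Delta_K=2g(K)$. If $K$ admits a non-nugatory cosmetic crossing change of any order $n\geq1$, then all of the following hold.
\begin{enumerate}[label=(\roman*)]
\item The knot $K$ has two inequivalent minimal genus Seifert surfaces with homeomorphic exteriors.
\item These exteriors are not handlebodies. In particular, the exterior of $K$ contains a closed essential surface.
\item The polynomial $\Delta_K$ is a product of two non-constant Alexander polynomials of knots.
\end{enumerate}
\end{thm}

Part (i) is the main point, and takes up most of the proof. The two surfaces are the ones seen before and after the crossing change. The theorem has the following immediate consequence.

\begin{cor}\label{cor:unique}
Suppose $\deg\Delta_K=2g(K)$. Then Conjecture \ref{conj} holds for $K$ if $K$ has only one minimal genus Seifert surface up to equivalence, or if $K$ is small, or if $\Delta_K$ is irreducible.
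\end{cor}

This contains the theorems of Kalfagianni and Ito listed above. Fibered knots are those whose top knot Floer homology group has rank one, and we extend Kalfagianni's theorem in this direction as well, with no assumption on $\Delta_K$.

\begin{thm}\label{thm:prime}
If the rank of $\HFK(K,g(K))$ is an odd prime, then every cosmetic crossing change on $K$, of any order, is nugatory.
\end{thm}

The $L$-space case is not lost. The first step of our proof holds for all knots, and it reproves Lee's theorem that such knots satisfy the conjecture, and so Boninger's theorem too; see Remark \ref{rmk:lee}. In Section \ref{sec:pretzel} we also remove the sign and size restrictions from Boninger's family of pretzel knots.

\subsection{Discussion}

The proof has a four-dimensional half and a three-dimensional half. The first shows that $\partial D$ dies in a pro-$p$ completion. Its starting point, that a cosmetic change is a negative definite cobordism from a manifold to itself, is the one used by Lee \cite{lee} for the branched double cover. It is also implicit in Kalfagianni's use of Kotschick's commutator length bound \cite{kal,kot}. The second half shows that $\partial D$ bounds a disk. It plays the positivity of a product of disk twists against Johannson's description of mapping class groups, in the spirit of McCullough \cite{mcc}.

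We do not prove Conjecture \ref{conj} for every knot with $\deg\Delta_K=2g(K)$. The remaining case is that of a crossing change that carries one minimal genus Seifert surface to an inequivalent one.

\begin{question}
Can a knot with $\deg\Delta_K=2g(K)$ have two inequivalent minimal genus Seifert surfaces that differ by a full twist in a band?
\end{question}

\subsection{Outline}

Section \ref{sec:top} contains the four-dimensional argument and fixes notation. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the applications are in Section \ref{sec:apps}.

\section{Topological Set-Up}\label{sec:top}

Fix a knot $K$ with exterior $E$, and a cosmetic crossing change along $c=\partial D$. After mirroring, we may assume that it is $-1/n$ surgery with $n>0$. Write $K_n$ for the resulting knot. Our only input from Floer theory in this section is the following.

\begin{thm}[{Behrens--Golla \cite[Theorem 4.1]{bg}}]\label{thm:bg}
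There is an invariant $\delta(Y,\mathfrak t)\in\Q$ of closed oriented three-manifolds with torsion spin$^c$ structure, with the following property. Let $(W,\mathfrak s)$ be a negative semidefinite spin$^c$ cobordism from $(Y,\mathfrak t)$ to $(Y',\mathfrak t')$, with $H_1(Y;\Q)\to H_1(W;\Q)$ injective. Then
$$c_1(\mathfrak s)^2+b_2^-(W)\leq\delta(Y',\mathfrak t')-\delta(Y,\mathfrak t).$$
\end{thm}

A \emph{definite loop} on a closed, connected, oriented three-manifold $Y$ is a cobordism $W$ of signature $-r$, built from $Y\times[0,1]$ with $r$ two-handles, together with an orientation-preserving identification of its outgoing end with $Y$. The signature condition forces the attaching and belt circles to be rationally nullhomologous. So each end carries $H_1(W;\Q)$ isomorphically, and each end carries the radical of the intersection form on $H_2(W;\Q)$.

A finite cover of a definite loop is again a definite loop, provided its ends are connected and the identification lifts. Indeed, gluing the two ends together does not change the signature, and the signature of closed four-manifolds is multiplicative in covers.

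Stack copies $W[i]$ of $W$, for $i\in\Z$, to form $W^\infty$, and let $Y[i]$ be the incoming end of $W[i]$. Let $L(W)$ be $H_2(W^\infty)$ modulo its radical, with the negative of the intersection form. This is a positive definite integral lattice. The space $L(W)\otimes\Q$ is an orthogonal sum of $r$-dimensional spaces, one for each $W[i]$, and we refer to the \emph{components} of a vector in this sum. The next lemma adapts the proof of Donaldson's theorem by correction terms \cite{os}.

\begin{lemma}\label{lem:diag}
The lattice $L(W)$ has an orthonormal basis.
\end{lemma}

\begin{proof}
Let $d$ be the order of the torsion subgroup of $H_1(Y)$, and let $m$ be a large multiple of $d!$. Glue $m$ copies of $W$ in a cycle to form a closed manifold $X$. In the unimodular lattice $H_2(X)/\mathrm{Tors}$, let $R$ be the primitive sublattice rationally spanned by $H_2(Y)$. It is isotropic, and $R^\perp$ consists of the classes meeting each $Y[i]$ in a torsion class. The lattice $\bar L=R^\perp/R$, with its sign reversed, is unimodular. Rationally it is the quotient of $L(W)$ by the shift $s$ through $m$ steps, so it is positive definite of rank $mr$.

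A characteristic vector of $X$ pairs evenly with $R$, so it can be moved into $R^\perp$ by adding twice a class. It follows that every characteristic vector $\xi$ of $\bar L$ comes from a spin$^c$ structure on $X$ that is torsion on $Y[0]$. Cutting along $Y[0]$ and applying Theorem \ref{thm:bg} gives $|\xi|^2\geq mr$. By Elkies's theorem \cite{elk}, a positive definite unimodular lattice with this property has an orthonormal basis.

Let $e\in H_2(X)$ represent a vector of this basis, and let $z_i=e\cap Y[i]\in H_1(Y)$. Since $dz_i=0$, the class $de$ is a sum of integral classes in the separate copies of $W$. So each non-zero component of $e$ has square at least $d^{-2}$, and there are at most $d^2$ of them. As $m$ is large, some $d$ consecutive components vanish. Among the $d+1$ slices bounding them, two satisfy $z_i=z_j$, with $0<j-i\leq d$.

Take the part of $e$ between these slices, adjust it to have the same boundary at both ends, and repeat it $m/(j-i)$ times. This gives a class $e'\in H_2(X)$ that is zero in $\bar L$ and meets $Y[i]$ in $z_i$. Then $e-e'$ is represented away from $Y[i]$, so it lifts to a unit vector of $L(W)$.

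We obtain unit vectors $e_1,\dots,e_{mr}$ of $L(W)$ projecting to a basis of $\bar L$. The vectors $s^je_i$ are distinct up to sign, so they are orthonormal by integrality. Hence the square matrix $\Theta(s)$ that expresses the $e_i$ in an orthonormal $\R[s^{\pm1}]$-basis of $L(W)\otimes\R$ satisfies $\Theta(s^{-1})^\intercal\Theta(s)=I$, and is invertible. So the $s^je_i$ span $L(W)\otimes\R$. By integrality again, they form a basis of $L(W)$.
\end{proof}

Now let $Y=E\cup-E$ be the double of $E$. Form $W$ by attaching $(-1)$-framed two-handles along $n$ parallel copies of $c$ in the first half. The intersection form of $W$ has signature $-n$, since $\mathrm{lk}(c,K)=0$. The exterior of $K_n$ is homeomorphic to $E$ by a map preserving the oriented meridian and longitude, so $W$ is a definite loop on $Y$. Its $k$-fold cyclic cover $W_k$ is a definite loop on the $k$-fold cyclic cover $Y_k$.

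\begin{lemma}\label{lem:null}
For all large $k$, the attaching circles of $W_k$ are nullhomologous in $Y_k$ and have linking matrix $-I$.
\end{lemma}

\begin{proof}
The cores of the handles, capped off rationally, form a basis for one component of $L(W_k)\otimes\Q$. Let $M$ be its Gram matrix, which is the negative of the linking matrix. The cocores give the dual basis, with Gram matrix $M^{-1}$.

The matrix $M$ commutes with the deck group. On the $\zeta$-eigenspace it restricts to a positive definite $n\times n$ matrix $M(\zeta)$. This is the negative of the linking matrix in $Y$ with coefficients twisted by $\zeta$, so it does not depend on $k$. If $\Delta_K(\zeta)\neq0$ then $M(\zeta)=I-\lambda(\zeta)J$, where $J$ is the all-ones matrix and $\lambda(t)\in\Q(t)$ is the equivariant self-linking number of $c$.

In a surgery presentation of $K$ \cite[Section 7C]{rol}, adding the $n$ copies of $c$ multiplies the determinant of the equivariant linking matrix by $\pm\det(I-\lambda J)$, the determinant of a Schur complement. Thus $\Delta_{K_n}=(1-n\lambda)\Delta_K$ in the Conway normalization, and so $\lambda=0$.

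Therefore $M(\zeta)=I$ outside a fixed finite set of roots of unity. So the eigenvalues of $M^{\pm1}$ are bounded below independently of $k$, and the entries of $M^{\pm1}-I$ are $O(1/k)$. For large $k$ it follows that a non-zero integer vector $x$ with $x^\intercal Mx\leq1$ or $x^\intercal M^{-1}x\leq1$ is a standard basis vector up to sign.

The last non-zero component of a vector of $L(W_k)$ is an integer combination of cores, and the first is an integer combination of cocores. By symmetry the diagonal entries of $M$ have a common value $\mu$, and those of $M^{-1}$ have a common value $\mu'$. Since $L(W_k)$ contains a unit vector, $\mu\leq1$ and $\mu'\leq1$. The Cauchy--Schwarz inequality gives $\mu\mu'\geq1$, so $\mu=1$.

Hence each unit vector has a single non-zero component, equal to a core up to sign. By Lemma \ref{lem:diag} every core arises in this way, so $M=I$. Finally, a class in $H_2(W_k^\infty)$ with a single non-zero component is represented in the corresponding copy of $W_k$, as one sees by discarding the other copies from the top and from the bottom. So each core extends to an integral cycle in $W_k$, and its boundary is nullhomologous in $Y_k$.
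\end{proof}

\begin{lemma}\label{lem:nil}
Let $p$ be an odd prime. For all large $k$, every lift of $c$ dies in every finite $p$-group quotient of $\pi=\pi_1(Y_k)$.
\end{lemma}

\begin{proof}
Put $\pi^{(0)}=\pi$ and $\pi^{(j+1)}=[\pi,\pi^{(j)}](\pi^{(j)})^p$. Suppose that all lifts of $c$ lie in $\pi^{(j)}$. We show that they lie in $\pi^{(j+1)}$, by an argument modeled on \cite{sta,dwy}.

The finite $p$-group $Q=\pi/\pi^{(j)}$ is also the corresponding quotient of $\pi_1(W_k)$. The corresponding quotient for the outgoing end maps onto $Q$ and has the same order, so it maps isomorphically. Thus the $Q$-cover $\tilde W$ of $W_k$ is a definite loop, and $\tilde W^\infty\to W_k^\infty$ is a regular $Q$-cover.

The group $Q$ permutes the orthonormal basis of $L(\tilde W)$ up to sign. Let $s$ be a non-trivial power of the shift that commutes with $Q$, and consider the quotient of $L(\tilde W)\otimes\Q$ by $s$. It is a free $\Q[Q]$-module, with a basis given by handles, so each $g\neq1$ acts with trace zero. Also $g$ acts by a signed permutation matrix of odd order, which has no diagonal entry $-1$. So it has no non-zero diagonal entries, and $ge$ is orthogonal to $e$ for every unit vector $e$.

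The projection of $e$ to $L(W_k)$ therefore has square $\sum_g\langle e,ge\rangle=1$. Projection is rationally surjective, so every unit vector of $L(W_k)$ is the projection of a class in $\tilde W^\infty$.

By Lemma \ref{lem:null}, the radical of $H_2(W_k^\infty)$ is the image of $H_2(Y_k)$. So each lift $\tilde c$ bounds a surface in $Y_k$ which, capped by the core of its handle, represents a class coming from $\tilde W^\infty$. This class vanishes in $H_2(Q)$. The map $H_2(Q)\to\pi^{(j)}/[\pi,\pi^{(j)}]$ of the five-term exact sequence sends it to $\tilde c^{\,\pm1}$. Hence $\tilde c\in\pi^{(j+1)}$.
\end{proof}

\begin{rmk}\label{rmk:lee}
Take $k$ even in Lemma \ref{lem:null}, fold $Y_k$ onto one half, and project. This shows that the lifts of $c$ are nullhomologous in $\Sigma(K)$, as was first proved by Lee \cite{lee}. These lifts are isotopic to the lift of the crossing arc. If $\Sigma(K)$ is an $L$-space, the change is then nugatory by the criterion of Lidman and Moore \cite{lm}, stated for all orders in \cite[Theorem 2.1]{bon}.
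\end{rmk}

From now on assume that the change is not nugatory and that $\deg\Delta_K=2g(K)$. By work of Gabai \cite{gab} and Scharlemann--Thompson \cite{st89}, the knot $K$ has a minimal genus Seifert surface $S$ that meets $D$, possibly after shrinking $D$, in a single essential arc $\alpha$. See \cite[Section 2]{bfkp} and \cite[Section 5]{kal}.

Extend $S$ by a collar a little past $K$. Put $I=[-1,1]$ and $N=S\times I$, and let $H\subset E$ be the exterior of $N$. We may take $D=\alpha\times I$, so that $c\subset\partial H$. If $\tau$ is the Dehn twist of $N$ along $D$, of the appropriate hand, then $S_n=\tau^n(S)$ is a minimal genus Seifert surface for $K_n$. Its exterior is also $H$.

Fix an odd prime $p$ not dividing the leading coefficient of $\Delta_K$, and let $\Pi$ be the pro-$p$ completion of $\pi_1(H)$. The leading coefficient is the determinant of a Seifert matrix for $S$, up to sign. So the push-offs $i_\pm\colon S\to H$ are isomorphisms on homology with $\F_p$ coefficients. By Stallings's theorem \cite{sta}, they induce isomorphisms of pro-$p$ completions. Thus $\Pi$ is a free pro-$p$ group, and both maps $i_\pm\colon\pi_1(S)\to\Pi$ are injective. The map $\pi_1(H)\to\Pi$ extends to a homomorphism
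$$\rho\colon\pi_1(E)\to\Pi\rtimes\Z,$$
where the meridian acts by the automorphism relating $i_+$ to $i_-$. Call a loop in $E$ \emph{null} if $\rho$ kills it.

\begin{cor}\label{cor:null}
The curve $c$ is null.
\end{cor}

\begin{proof}
Let $Q$ be the quotient of $\Pi$ by an open characteristic subgroup, and let $k$ be a large multiple of the order of the meridian's action on $Q$. Folding $Y$ onto $E$ and applying $\rho$ gives a homomorphism $\pi_1(Y_k)\to Q\times k\Z\to Q$. It kills the lifts of $c$ by Lemma \ref{lem:nil}. Such quotients $Q$ separate the points of $\Pi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with part (ii). By Dehn's lemma $c\neq1$ in $\pi_1(H)$, since the change is not nugatory. By Corollary \ref{cor:null} this group is not residually a finite $p$-group, so it is not free, and $H$ is not a handlebody. Compressing $\partial H$ as far as possible then leaves a closed incompressible surface in $H$. It is essential in $E$, because it misses the incompressible surface $S$.

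Next we prove part (iii). Since $c$ is null, it is nullhomologous in $H$. As $\mathrm{lk}(x,c)=\pm x\cdot\alpha$ for $x\in H_1(S)$, the arc $\alpha$ separates $S$ into surfaces $S'$ and $S''$ of positive genus.

The two push-offs of $\partial S'$ are equal in $\Pi$. In the second lower central quotient $\bigwedge^2H_1(H;\Z_p)$, they are the two images of the symplectic bivector of $H_1(S')$. A bivector determines the smallest subspace that carries it, so $i_+H_1(S';\Q_p)=i_-H_1(S';\Q_p)$.

This subspace contains $(i_+-i_-)H_1(S';\Q_p)$, and is equal to it by dimension, since $i_+-i_-$ is an isomorphism on $H_1$. The latter subspace has zero linking with $H_1(S'')$. So the Seifert matrix of $S$ is the block sum of those of $S'$ and $S''$. Both blocks are non-singular, and (iii) follows.

The rest of this section proves part (i), by showing that $S$ and $S_n$ are inequivalent. Suppose instead that an orientation-preserving homeomorphism $f$ of $S^3$ carries $S$ to $S_n$, respecting orientations. By the uniqueness of regular neighborhoods, we may assume that $f(N)=N$ and
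$$f|_N=\tau^n\circ(\phi\times\mathrm{id}),$$
where $\phi$ is a homeomorphism of $S$ that is the identity near $\partial S$. Put $\alpha_j=\phi^j(\alpha)$, and let $\tau_j$ be the twist along $\alpha_j\times I$. For $m>0$,
\begin{equation}\label{eq:power}
f^m|_N=\tau_0^n\,\tau_1^n\cdots\tau_{m-1}^n\circ(\phi^m\times\mathrm{id}).
\end{equation}
We will show that $c$ is nullhomotopic in $H$, which is a contradiction.

\subsection{The surface filled by the arcs}

Let $u$ and $v$ be paths in $S$ with the same endpoints, lying on $\partial S$. Write $u\sim v$ if the loop on $\partial N$ made of $u\times\{1\}$, $v\times\{-1\}$ and two vertical arcs is null. Call $u$ \emph{fixed} if $u\sim u$. Paths in $\partial S$ are fixed, as are products and inverses of fixed paths.

The homeomorphism $f$ preserves the set of null loops on $\partial H$, because it acts on $H$. So does $\tau$, because $c$ is null. Hence so does $\phi\times\mathrm{id}$, and every $\alpha_j$ is fixed.

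For an oriented arc $b$, a path $u$, and a point $x\in u\cap b$, let $u_x$ be the path that follows $u$ to $x$ and then follows $b$ to its end. The next proof uses Turaev's intersection pairing \cite{tur}, read in finite covers.

\begin{claim}\label{clm:surger}
Let $a$ and $b$ be fixed embedded arcs in minimal position, with distinct endpoints. Then $a_x$ is fixed for every $x\in a\cap b$.
\end{claim}

\begin{proof}
Let $u\sim v$ be any paths in minimal position with $b$ relative to their endpoints. We first show that there is a sign-preserving bijection $x\mapsto x'$ from $u\cap b$ to $v\cap b$ with $u_x\sim v_{x'}$.

The paths $u_x$ are pairwise non-homotopic, so their top copies give distinct elements of $\Pi$. The same holds for the bottom copies of the paths $v_{x'}$. Choose a finite quotient $Q$ of $\Pi$ in which any two of these elements that are distinct remain so.

In the $Q$-cover $\tilde H$, null loops lift to loops that vanish in $H_1(\tilde H;\F_p)$. So two such lifts on $\partial\tilde H$ have intersection number zero modulo $p$. Apply this to one lift of the loop made from $u$ and $v$, and to the lift of $\partial(b\times I)$ indexed by $q\in Q$. Their intersection number is the signed count of the $u_x$ mapping to $q$, minus the signed count of the $v_{x'}$ mapping to $q$. Each count has at most one term, and $p$ is odd, so we obtain the bijection.

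Taking $u=v=a$ gives a sign-preserving permutation of $a\cap b$ with $a_x\sim a_{x'}$. Move the common terminal point of these paths slightly off $b$ along $\partial S$. If $x$ is the $j$th point of $a\cap b$ along $a$, then the minimal intersection number of the moved path $a_x$ with $b$ is $j$ or $j-1$, according to the sign of $x$. This is clear in the universal cover of $S$. By the first part of the proof, the moved paths $a_x$ and $a_{x'}$ have the same minimal intersection number with $b$. Hence $x=x'$.
\end{proof}

Put the arcs $\alpha_j$, for $j\in\Z$, in pairwise minimal position. For a finite set of them, take a neighborhood of their union with $\partial S$ and fill in the complementary disks. These subsurfaces stabilize, up to isotopy, at a connected essential subsurface $P$. We may assume that $\phi(P)=P$. For large $m$, the arcs $\alpha_0,\dots,\alpha_{m-1}$ fill $P$.

By Claim \ref{clm:surger}, every loop in $P$ based on $\partial S$ is fixed. A fixed loop lies in the kernel of $i_+-i_-$, so it is nullhomologous in $S$. Hence $P$ is planar. The components $S_1,\dots,S_l$ of its complement have positive genus, and each has a single boundary curve $\partial_i$. Call an element of $\pi_1(P)$ \emph{inner} if it is conjugate to a power of some $\partial_i$. These are exactly the classes that can be homotoped off all the arcs $\alpha_j$.

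Let $V=P\times I$, and let $G=\partial V\cap H$, the double of $P$ along $\partial S$. Since loops in $P$ are fixed, the map $\pi_1(G)\to\Pi$ factors as
\begin{equation}\label{eq:factor}
\pi_1(G)\longrightarrow\pi_1(V)=\pi_1(P)\hookrightarrow\Pi.
\end{equation}

Let $C\subset H$ be the characteristic compression body of $G$ \cite{bonahon}, \cite[Chapter 3]{cm}. It is obtained from a collar on $G$ by compressing as far as possible and filling in spheres. It is unique up to isotopy, and its inner boundary $\partial_-C$ is incompressible. Put
$$U=V\cup C,\qquad Z=\overline{S^3-U},\qquad B=\partial U=\partial_-C\cup\bigcup_i(\partial_i\times I).$$
By \eqref{eq:factor}, the compressing curves of $G$ are nullhomotopic in $V$. So $\pi_1(U)=\pi_1(P)$, and a loop in $C$ is nullhomotopic in $U$ if and only if it is null.

Let $F=f^m$ for a large $m$, chosen so that $\phi^m$ preserves each $\partial_i$. After an isotopy, $F$ preserves $V$, $C$ and each annulus $\partial_i\times I$. We will freely replace $F$ by positive powers.

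\begin{claim}\label{clm:incomp}
The surface $B$ is incompressible in $Z$.
\end{claim}

\begin{proof}
Suppose not, and choose a compressing disk meeting $\bigcup S_i$ in as few components as possible. There are no circles of intersection, because the $S_i$ are incompressible. The intersection is not empty, because $\partial_-C$ is incompressible.

So an outermost arc $e\subset S_i$ of the disk has a push-off that is homotopic in $H$, relative to its endpoints, to an arc in $\partial_-C$. Close $e$ up along $\partial_i$. By \eqref{eq:factor} and the injectivity of $i_\pm$, the resulting loop lies in $\pi_1(S_i)\cap\pi_1(P)=\langle\partial_i\rangle$. So $e$ is inessential in $S_i$. Surger the compressing disk along an outermost disk of $S_i$. One of the two new disks is a compressing disk with fewer arcs, a contradiction.
\end{proof}

\subsection{Twisting numbers}

Let $y$ be a closed curve on $B$ representing an element $x\neq1$ of $\pi_1(U)$. Let $\tilde U$ be the cover corresponding to $\langle x\rangle$, and let $\tilde y$ be a closed lift of $y$ generating $H_1(\tilde U)=\Z$. Suppose that $F$ has a lift $\tilde F\colon\tilde U\to\tilde U$ acting trivially on $H_1(\tilde U)$. Define
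$$\omega(y)=\tilde y\cdot\tilde F(\tilde y),$$
the algebraic intersection number on $\partial\tilde U$. It is unchanged by isotopies of $F$.

\begin{claim}\label{clm:pos}
With one choice of sign convention for all curves and all lifts, $\omega(y)\geq0$. The inequality is strict unless $x$ is inner.
\end{claim}

\begin{proof}
We use the following standard fact. If a cycle $\kappa$ on the boundary of an oriented three-manifold bounds in that manifold, then $\kappa\cdot z$ depends only on the class of $z$ in the manifold.

Shrink $V$ slightly, so that $B$ and $\partial V$ cobound a compression body. Homotope $\tilde y$ across the lift of this compression body to a curve $z\subset\partial\tilde V$. The cycles $\tilde y-z$ and $\tilde F(\tilde y-z)$ both bound there, so they have intersection number zero. This gives $\omega(y)=z\cdot\tilde F(z)$.

If $\kappa\subset\partial\tilde V$ bounds in $\tilde V$, then $\kappa\cdot\tilde F(z)=\kappa\cdot z$ and $z\cdot\tilde F(\kappa)=z\cdot\kappa$. So adding $\kappa$ to $z$ does not change $z\cdot\tilde F(z)$. We may therefore take $z$ to be the core curve of the top of $\tilde V=\tilde P\times I$.

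Now apply \eqref{eq:power}. The lift of $\phi^m\times\mathrm{id}$ preserves the homology class of $z$. The lift of $\tau_j$ is the simultaneous twist along all the lifts $\tilde D$ of $\alpha_j\times I$. The boundaries of all these disks, for all $j$, have zero algebraic intersection with each other. Hence, up to an overall sign,
$$\omega(y)=n\sum_{j=0}^{m-1}\sum_{\tilde D}(z\cdot\partial\tilde D)^2=n\sum_{j=0}^{m-1}i(x,\alpha_j),$$
where $i$ is the geometric intersection number in $P$. The arcs fill $P$, so this vanishes only if $x$ is inner.
\end{proof}

We now describe $F$ from the side of $Z$. Call an essential simple closed curve on $B$ a \emph{meridian} if it is nullhomotopic in $U$.

\begin{claim}\label{clm:form}
After passing to a power and isotoping $F$, there is a finite family $\mathcal C$ of essential curves on $B$ with disjoint annular neighborhoods $A_d$, for $d\in\mathcal C$, such that the following hold. Call the closures of the components of $B-\bigcup A_d$ \emph{pieces}.
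\begin{enumerate}[label=(\alph*)]
\item On $A_d$, the map $F$ is the $k_d$-th power of a right-handed Dehn twist, for some $k_d\in\Z$. It preserves each piece and fixes its boundary pointwise.
\item The union $\Lambda$ of the pieces on which $F$ is not the identity has an orientation-reversing involution $\sigma$ commuting with $F$. A loop $y\subset\Lambda$ is nullhomotopic in $U$ if and only if $\sigma(y)$ is.
\item The curves of $\mathcal C$ miss the curves $\partial_i$, and the sum of $k_d$ over the meridians in $\mathcal C$ is zero.
\end{enumerate}
\end{claim}

\begin{proof}
The components of $Z$ are irreducible, since $U$ is connected. By Claim \ref{clm:incomp} they are Haken with incompressible boundary. Johannson \cite[Corollary 27.6]{joh} proved that, in the mapping class group of such a manifold, Dehn twists along essential annuli and tori generate a subgroup of finite index. These annuli and tori can be taken vertical in the characteristic submanifold.

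So we may assume that $F|_B$ is a product of maps $t_at_{a'}^{-1}$, where $t_a$ is the right-handed twist and $a\cup a'$ bounds a vertical annulus. Factors from different components of the characteristic submanifold commute. In a Seifert component, all the curves are fibers. In an $I$-bundle component, the product is the lift of a homeomorphism of the base surface that fixes its boundary. This lift commutes with the involution $\sigma$ that exchanges the ends of the fibers, and $\sigma$ reverses the orientation of $B$.

Apply the Nielsen--Thurston classification to each base surface, and take a further power. Then $F|_B$ is a product of two maps with disjoint supports. The first is a $\sigma$-equivariant homeomorphism of a subsurface $\Lambda$, pseudo-Anosov on each component and fixing $\partial\Lambda$. The second is a multitwist that is a product of maps $t_at_{a'}^{-1}$, with $a$ and $a'$ homotopic in $Z$.

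Let $\mathcal C$ contain one curve from each isotopy class that occurs in $\partial\Lambda$ or has non-zero total exponent in the multitwist. This gives (a). Since $F$ preserves each $\partial_i$, these curves can be isotoped off $\mathcal C$ and off the pseudo-Anosov part $\Lambda$. So we may assume that $\mathcal C$ and $\Lambda$ lie in $C$.

A loop in $C$ is nullhomotopic in $U$ exactly when it is null, and this depends only on its free homotopy class in $Z\subset E$. The loops $y$ and $\sigma(y)$ are homotopic in $Z$, which gives (b). The exponents of the multitwist sum to zero over each unoriented free homotopy class in $Z$, which gives (c).
\end{proof}

\begin{claim}\label{clm:cyclic}
For each piece $R$, the image $\Gamma$ of $\pi_1(R)$ in $\pi_1(U)$ is generated by a single inner element, possibly trivial.
\end{claim}

\begin{proof}
Suppose not. Give the interior of $P$ a complete hyperbolic metric with a cusp at each $\partial_i$ and a funnel at $\partial S$. The non-trivial inner elements are then the parabolic ones. The cover of $P$ corresponding to $\Gamma$ has finite type and infinite area, and $\Gamma$ is neither trivial nor parabolic cyclic. So this cover has a funnel.

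The map $F$ acts on $\pi_1(P)$ as $\phi^m$ does, and it preserves $\Gamma$ up to conjugacy. So $\phi^m$ lifts to this cover, inducing the same outer automorphism of $\Gamma$ as $F|_R$, and the lift permutes the finitely many ends. After passing to a power, $F|_R$ fixes the $\Gamma$-conjugacy class of an element $x\in\Gamma$ that bounds a funnel. This element is not inner.

Represent $x$ by a loop $y\subset R$. The map $F|_R$ lifts to the cover of $R$ corresponding to the preimage of $\langle x\rangle$. This cover is a subsurface of $\partial\tilde U$, and $\omega(y)$ can be computed in it. By Claim \ref{clm:pos}, $\omega(y)>0$.

If $F$ is the identity on $R$, then $\omega(y)=0$, a contradiction. Otherwise $R\subset\Lambda$. By Claim \ref{clm:form}(b), the involution $\sigma$ lifts to an orientation-reversing homeomorphism between the covers associated with $y$ and $\sigma(y)$, and it conjugates the lifts of $F$. Then $\omega(\sigma(y))=-\omega(y)<0$, contradicting Claim \ref{clm:pos}.
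\end{proof}

\begin{claim}\label{clm:nomer}
No curve of $\mathcal C$ is a meridian.
\end{claim}

\begin{proof}
Suppose that there are meridians in $\mathcal C$. By Dehn's lemma they bound disjoint disks in $U$. Let $T$ be the tree dual to the lifts of these disks in the universal cover of $U$. Each $\partial_i$ misses the disks, so every inner element fixes a vertex of $T$.

Let $R$ be a piece, and let $d_1,\dots,d_q$ be the meridians in its boundary. If $q\geq1$, we choose paths in $R$ with exactly two ends on each $d_j$, as follows.
\begin{itemize}
\item If $R$ has non-trivial image in $\pi_1(U)$, take for each $j$ a loop based on $d_j$ with non-trivial image.
\item If $R$ has trivial image, then it is planar and all its boundary curves are meridians. It is not a disk, so $q\geq2$. Take a path from $d_j$ to $d_{j+1}$ for each $j$ modulo $q$.
\end{itemize}
In $\Lambda$, add the images of the chosen paths under $\sigma$. In the other pieces, take each path twice. There are now four ends on each side of each meridian annulus $A_d$. Join them by four arcs crossing $A_d$. The result is a non-empty collection of closed curves $y_1,\dots,y_s$, possibly with self-intersections, each divided into segments.

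By construction, any lift of a chosen path joins the lifts of two different disks. So each $y_i$ lifts to a bi-infinite path in $T$ without backtracking. Its class therefore fixes no vertex, and it is not inner.

Each segment $u$ is homotopic in $U$ to $F(u)$, relative to its endpoints. This is clear in a meridian annulus or in a piece with trivial image. In any other piece it follows from Claim \ref{clm:cyclic}, since $F$ cannot send a non-trivial inner element to its inverse. So $\omega(y_i)$ is defined, using the lift $\tilde F$ that fixes the division points of $\tilde y_i$. By Claim \ref{clm:pos}, $\omega(y_i)>0$.

The curve $\tilde y_i$ traces an embedded circuit in the quotient of $T$ by the class of $y_i$. So its segments lie in different lifts of pieces and annuli. Each of these lifts is the cover corresponding to the kernel of the map to $\pi_1(U)$. Therefore
$$\omega(y_i)=\sum_u\tilde u\cdot\bigl(\tilde F(\tilde u)-\tilde u\bigr),$$
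summed over the segments $u$ of $y_i$. Each term is the intersection number of a relative cycle with a closed cycle, and depends only on the unoriented segment $u$.

A segment in a piece where $F$ is the identity contributes zero. Segments $u$ and $\sigma(u)$ in $\Lambda$ contribute opposite amounts, by Claim \ref{clm:form}(b). A segment crossing $A_d$ contributes $k_d$, up to an overall sign. By Claim \ref{clm:form}(c),
$$\sum_i\omega(y_i)=\pm4\sum_{\text{meridians }d}k_d=0.$$
This is a contradiction.
\end{proof}

We can now finish the proof. By Claims \ref{clm:cyclic} and \ref{clm:nomer}, the images of adjacent pieces are cyclic groups sharing a non-trivial element. In a free group, a non-trivial element lies in a unique maximal cyclic subgroup, and that subgroup is its own normalizer. It follows that each component of $B$ has cyclic image in $\pi_1(U)$.

Since $U\subset S^3$, the group $H_1(B)$ maps onto $H_1(U)=\Z^l$, and the total genus of $B$ is $l$. So $B$ has at least $l$ components. None is a sphere, so $B$ consists of exactly $l$ tori. The curves $\partial_i$ are independent in $H_1(U)$, so there is one on each torus. Thus $\partial_-C$ is a union of annuli.

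Therefore $\pi_1(C)$ is free, and $\chi(C)=\frac12\chi(G)=\chi(P)$. The surjection $\pi_1(C)\to\pi_1(P)$ is then a map between free groups of the same finite rank, and so is an isomorphism. It kills $c$. Hence $c$ is nullhomotopic in $C\subset H$, and by Dehn's lemma the crossing change is nugatory.

This contradiction shows that $S$ and $S_n$ are inequivalent. They have the same exterior, and an equivalence from $K_n$ to $K$ carries $S_n$ to a minimal genus Seifert surface for $K$. This proves part (i). \qed

\section{Knots without Cosmetic Crossings}\label{sec:apps}

\subsection{Knots with top Floer homology of odd prime rank}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Let $g=g(K)$. The Euler characteristic of $\HFK(K,g)$ is the coefficient of $t^g$ in the symmetrized Alexander polynomial. It is odd, so $\deg\Delta_K=2g$. By Theorem \ref{thm:main}(i), it suffices to show that $K$ has only one minimal genus Seifert surface. The argument for this is Juh\'asz's \cite{juh2}.

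If there were two non-isotopic minimal genus Seifert surfaces, there would be two disjoint ones \cite{st88}. They would cut $E$ into two taut sutured manifolds, neither of them a product. By \cite{juh1}, the rank of $\HFK(K,g)$ is the product of the ranks of their sutured Floer homologies, and each of these ranks is at least two. So the rank of $\HFK(K,g)$ would not be prime.
\end{proof}

The rank of the top group is multiplicative under Murasugi sum \cite{juh1}, and it is one for a fiber surface. So Theorem \ref{thm:prime} applies to every knot that bounds a Murasugi sum of fiber surfaces with a single minimal genus surface of odd prime rank. One such surface is the unknotted annulus with an odd prime number of full twists. No condition on the factors of $\Delta_K$ or on $\Sigma(K)$ is needed.

\subsection{A family of pretzel knots}\label{sec:pretzel}

Boninger \cite{bon} treated the knots $P(p_1,\dots,p_4,-q)$ with all five parameters congruent to $1$ modulo $4$, assuming that $p_i\geq1$ and $q>\min p_i$. The inequalities serve to make $\Sigma(K)$ an $L$-space. His reduction modulo two now works without them.

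\begin{cor}
Let $r$ be an odd prime having $2$ as a primitive root, for example $r=5$. Let $p_1,\dots,p_r$ be integers of any sign, each congruent to $1$ modulo $4$. Then every cosmetic crossing change on $K=P(p_1,\dots,p_r)$, of any order, is nugatory.
\end{cor}

\begin{proof}
The standard Seifert surface of $K$ has genus $(r-1)/2$. Changing a parameter by $4$ does not change its Seifert matrix modulo $2$. So $\Delta_K$ agrees modulo $2$ with the Alexander polynomial $1-t+\dots+t^{r-1}$ of the torus knot $P(1,\dots,1)$. This polynomial is irreducible over $\F_2$, by the hypothesis on $r$. Hence $\Delta_K$ is irreducible of degree $r-1=2g(K)$, and Theorem \ref{thm:main}(iii) applies.
\end{proof}

\end{document}
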